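\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\theoremstyle{plain}
\newtheorem{THM}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\p}{\partial}

\begin{document}
\title[A short proof of the Huang--Wu theorem]{A short proof of mean convexity for hypersurfaces with nonnegative scalar curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Huang and Wu that the mean curvature of a closed Euclidean hypersurface with nonnegative scalar curvature does not change sign. A volume argument gives a uniform lower bound for the size that the mean curvature must reach wherever it is nonzero on a superlevel set of the distance to the origin. A path along which the sign changes can then be pushed outward by a fixed amount, any number of times, which is absurd. The same method proves their theorem on the unboundedness of the set where the sign changes, for properly immersed hypersurfaces.
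\end{abstract}
\maketitle

\section{Introduction}

A lower bound on the intrinsic curvature of a closed hypersurface in $\mathbb{R}^{n+1}$ often forces some form of convexity. For surfaces, convexity was established by Hadamard~\cite{H} when the Gauss curvature is positive, and by Chern--Lashof~\cite{CL} when it is only nonnegative. Sacksteder~\cite{S} treated nonnegative sectional curvature in all dimensions; see also do~Carmo--Lima~\cite{DL}.

In 2011, Huang--Wu~\cite{HW} found what survives when only the scalar curvature is assumed to be nonnegative. The purpose of this article is to give a short proof of their theorem. All hypersurfaces below are connected, have no boundary, and carry a continuous unit normal $\nu$.

\begin{THM}\label{th:closed}
Suppose that $M$ is a closed immersed $C^3$ hypersurface in $\mathbb{R}^{n+1}$, $n\ge 2$, with nonnegative scalar curvature. Then the mean curvature satisfies $H\ge 0$ on all of $M$, or $H\le 0$ on all of $M$.
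\end{THM}

This contains \cite[Theorem 1]{HW}, where $M$ is embedded and of class $C^{n+1}$. The extension to immersions is due to Ghomi~\cite[Theorem 1.5]{G}, who also allows curved ambient spaces and notes that $C^{2,1}$ regularity is enough.

Huang and Wu deduce their theorem from a statement about complete hypersurfaces. We do not need that statement for Theorem~\ref{th:closed}, but our method proves it as well.

\begin{THM}\label{th:proper}
Suppose that $M$ is a properly immersed $C^3$ hypersurface in $\mathbb{R}^{n+1}$, $n\ge2$, with nonnegative scalar curvature. Let $M_+$ be a component of $\{H\ge 0\}$ on which $H$ is not identically zero. Then every component of $\p M_+$ is unbounded.
\end{THM}

In \cite[Theorem 2]{HW} the conclusion concerns those components of $\p M_+$ which meet the boundary of a component of $M\setminus M_+$. The hypothesis there is ``complete embedded''. We read this as properly embedded, since the proof there treats a bounded component as a compact set, and we make no claim about non-proper embeddings.

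Write $A=-d\nu$ for the shape operator, $H=\tr A$ for the mean curvature, and $R$ for the scalar curvature. The Gauss equation reads $R=H^2-|A|^2$, so the assumption $R\ge0$ gives
\begin{equation}\label{eq:gauss}
 |A|\le |H| \qquad\text{and}\qquad 0\le R\le H^2 .
\end{equation}
Thus $A$ vanishes on $M_0=\{H=0\}$. This closed set may be very irregular and may have interior points, and both earlier proofs have to analyze it. Huang and Wu place each of its components in a hyperplane. They then combine an inequality for the level sets of a height function with the Hopf lemma, a surgery on graphs, and the Mayer--Vietoris sequence.

Ghomi's proof \cite[Sections 2 and 3]{G} is much shorter, and is the closest to ours. He uses the tensor $H\,\Id-A$ to show that the closures of $\{H>0\}$ and $\{H<0\}$ are $(1,0)$-sets, meaning that no function with positive definite Hessian has a local maximum on them. He also proves that this class of sets is stable under closures of unions, and takes the largest member that contains $\{H>0\}$ and misses $\{H<0\}$. By attaching geodesic segments, he shows that its boundary is a $(1,0)$-set inside $M_0$, which the squared distance from a point rules out.

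Our only lemma for Theorem~\ref{th:closed}, Lemma~\ref{le:gap}, uses the same tensor. It may be viewed as a quantitative form of Ghomi's maximum principle \cite[Lemma 2.3]{G} for the single function $\rho=|x|^2/2$. The new point is that its bound is \emph{uniform} over the superlevel sets of $\rho$. This lets us move the ends of a path a definite distance away from $M_0$, and then push the path by a flow which pays no attention to $M_0$. No separating set has to be constructed, and no local analysis near $M_0$ is needed. Pushing paths along a gradient flow is the familiar device behind the mountain pass theorem~\cite{AR}, and choosing a direction by applying Sard's theorem to the Gauss map goes back to \cite{CL,DL}.

Section~\ref{se:gap} contains the lemma, and Section~\ref{se:closed} the proof of Theorem~\ref{th:closed}. Section~\ref{se:proper} and Appendix~\ref{se:appendix} are needed only for Theorem~\ref{th:proper}.

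\section{The mean curvature on superlevel sets}\label{se:gap}

We first recall the identity underlying the second Minkowski formula (cf.~\cite{Hs,Re,CY}). Let $M$ be an immersed $C^3$ hypersurface with position vector $x$. Gradients, Hessians, divergences and volumes refer to the induced metric. Set
\[
 \rho=\tfrac12|x|^2, \qquad X=(H\,\Id-A)\nabla\rho .
\]
Then $X$ is a $C^1$ vector field on $M$.

\begin{prop}\label{pr:div}
We have $\dive X=(n-1)H+R\,\langle x,\nu\rangle$.
\end{prop}

\begin{proof}
Differentiating $\nabla\rho=x-\langle x,\nu\rangle\nu$ gives
\begin{equation}\label{eq:hess}
 \nabla^2\rho=\Id+\langle x,\nu\rangle A .
\end{equation}
By the Codazzi equation, $H\,\Id-A$ is divergence free. Hence
\[
 \dive X=\tr\big((H\,\Id-A)\nabla^2\rho\big)=(n-1)H+(H^2-|A|^2)\langle x,\nu\rangle. \qedhere
\]
\end{proof}

\begin{lemma}\label{le:gap}
Assume $n\ge2$ and $R\ge0$. Let $t\in\mathbb{R}$, and let $W$ be a component of the open set $\{H\ne0,\ \rho>t\}$ with compact closure in $M$. Then $|x|\,|H|\ge 1$ at some point of $W$.
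\end{lemma}

\begin{proof}
Reversing $\nu$ if necessary, we assume $H>0$ on $W$. By \eqref{eq:gauss}, $X=0$ on $M_0$, and $H\,\Id-A$ is positive semidefinite on $W$, so that $\langle X,\nabla\rho\rangle\ge0$ there.

Note that $\p W\subset M_0\cup\{\rho=t\}$. A forward trajectory of $X$ starting in $W$ cannot reach $M_0$, by uniqueness for ordinary differential equations. It cannot leave $W$ through $\{\rho=t\}$ either, since $\rho$ does not decrease along it. As $\overline W$ is compact, the flow $\Phi_s$ of $X$ is defined on $W$ for all $s\ge0$, and $\Phi_s(W)\subset W$.

If $|x|H<1$ throughout $W$, then Proposition~\ref{pr:div} and \eqref{eq:gauss} give
\[
 \dive X\ge H-|x|H^2>0 \qquad\text{on } W.
\]
By Liouville's formula, the injective map $\Phi_1$ has Jacobian $\exp\int_0^1(\dive X)\circ\Phi_s\,ds>1$ on $W$. Since $0<\vol(W)<\infty$, this contradicts $\Phi_1(W)\subset W$.
\end{proof}

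\section{Closed hypersurfaces}\label{se:closed}

We use the elementary case of Sard's theorem: the critical values of a $C^1$ map between manifolds of the same dimension have measure zero.

\begin{proof}[Proof of Theorem~\ref{th:closed}]
Since $d\nu=0$ on $M_0$, Sard's theorem provides a unit vector $v$ outside the compact set $\nu(M_0)\cup(-\nu(M_0))$. Translate $M$ so far in the direction $v$ that $x/|x|$ is defined and lies outside this set at every point of $M$. Then $x$ is not normal to $M$ at any point of $M_0$, that is, $\nabla\rho\ne0$ on $M_0$. By compactness, there is $\epsilon>0$ such that
\[
 \epsilon|x|<1 \ \text{ on } M, \qquad \nabla\rho\neq0 \ \text{ on } N=\{|H|\le\epsilon\}.
\]
Let $\Psi:M\to M$ be the flow of $\nabla\rho$ at a small positive time, so small that $|H\circ\Psi-H|<\epsilon$ on $M$. On the compact set $N$ we have $\rho\circ\Psi>\rho$. Hence there is $\delta>0$ with
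\[
 \rho\circ\Psi\ge\rho+\delta \qquad\text{on } N.
\]

We claim that, for every $t$, \emph{if some path in $\{\rho>t\}$ runs from $\{H<0\}$ to $\{H>0\}$, then so does some path in $\{\rho>t+\delta\}$.}

Indeed, by Lemma~\ref{le:gap} we can prolong the given path at both ends, within $\{\rho>t\}$, so that it runs from $\{H<-\epsilon\}$ to $\{H>\epsilon\}$. Let $\gamma$ be the part between the last point where $H=-\epsilon$ and the next point where $H=\epsilon$. Then $\gamma$ lies in $N$, so $\Psi\circ\gamma$ lies in $\{\rho>t+\delta\}$. As $\Psi$ changes $H$ by less than $\epsilon$, the path $\Psi\circ\gamma$ runs from $\{H<0\}$ to $\{H>0\}$. This proves the claim.

If $H$ took both signs, such a path would exist for $t=0$, because $M$ is connected. It would then exist for $t=\delta,2\delta,3\delta,\dots$, which is impossible since $\rho$ is bounded.
\end{proof}

\begin{remark}
The proof shows that $M\setminus M_0$ is connected. Indeed, it applies unchanged to any continuous function with the same absolute value as $H$. Take the function which equals $|H|$ on one component of $M\setminus M_0$ and $-|H|$ elsewhere.
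\end{remark}

\section{Properly immersed hypersurfaces}\label{se:proper}

We now apply the same steps (prolong, shorten, push) to paths which cross a compact piece of $\p M_+$. The crossings are counted by Lemma~\ref{le:crossing}. This time we steer around the critical points of $\rho$ instead of moving the origin.

\begin{proof}[Proof of Theorem~\ref{th:proper}]
The set $M_+$ is closed, and any of its points near which $H\ge0$ is an interior point. Hence every point of $\p M_+$ is a limit of points where $H<0$, and $\p M_+\subset M_0$. Suppose that a component $\Gamma$ of $\p M_+$ is bounded, and therefore compact. Let $K\subset\p M_+$ and $c$ be given by Lemma~\ref{le:crossing} with $E=M_+$.

Choose $b>\max_K\rho$ and $0<\epsilon<1/\sqrt{2b}$, and put
\begin{gather*}
 Z=\{H=0,\ \rho<b\}, \qquad N=\{|H|\le\epsilon,\ \rho\le b\},\\
 S=\{|H|\ge\epsilon\}\cup\{\rho\ge b\}.
\end{gather*}
Then $K\subset Z\subset M\setminus S\subset N$. The set $N$ is compact, and $|x|\,|H|<1$ on it. By \eqref{eq:gauss} and \eqref{eq:hess}, $\nabla^2\rho$ is positive definite on $N$. So the critical points of $\rho$ in $N$ are nondegenerate minima, and are finite in number. After decreasing $b$ and $\epsilon$ slightly, we may assume that none of them lies in $S$. Center at these points open coordinate balls $B_j$, with disjoint closures in $M\setminus S$, in which $\rho$ increases along the radii. Then $\nabla\rho\ne0$ on the compact set $N'=N\setminus\bigcup_jB_j$.

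Let $\Psi_s$ be the flow of $\nabla\rho$. Fix $\tau>0$ so that $\Psi_s$ is defined on $N$ and $|H\circ\Psi_s-H|<\epsilon$ there, for $0\le s\le\tau$. Since the flow does not decrease $\rho$,
\begin{equation}\label{eq:ends}
 \Psi_s(N\cap S)\cap Z=\emptyset \qquad\text{for } 0\le s\le\tau.
\end{equation}
As before, $\rho\circ\Psi_\tau\ge\rho+\delta$ on $N'$ for some $\delta>0$.

Call a path $\gamma$ \emph{admissible} if its endpoints lie outside $Z$ and $c(\gamma)\ne0$. By Lemma~\ref{le:crossing}(iii), there is an admissible path from a point of $M_+$ where $H>0$ to a point near $\Gamma$ where $H<0$. Every admissible path meets $K$, on which $\rho<b$. To reach a contradiction, it therefore suffices to turn any admissible path $\gamma$ in $\{\rho>t\}$ into one in $\{\rho>t+\delta\}$.

\textbf{Step 1} (prolong). An endpoint of $\gamma$ which is not in $S$ lies in a component $W$ of $\{H\ne0,\ \rho>t\}$. By Lemma~\ref{le:gap}, $W$ is not contained in $N$, so it meets $S$. Prolonging $\gamma$ within $W$ does not change $c(\gamma)$, because $W$ misses $K$. We may thus assume that both endpoints lie in $S$.

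\textbf{Step 2} (shorten). The set $\gamma^{-1}(M\setminus S)$ is a union of disjoint open intervals, and only finitely many of them meet its compact subset $\gamma^{-1}(K)$. By Lemma~\ref{le:crossing}(i), the restriction of $\gamma$ to the closure of one of these intervals has $c\ne0$. So we may assume that $\gamma$ lies in $N$ and has its endpoints in $S$.

\textbf{Step 3} (push). Since $n\ge2$, a small homotopy inside the balls $B_j$ makes $\gamma$ miss their centers, keeping it in $\{\rho>t\}$. Next we push $\gamma$ radially out of these balls, which does not decrease $\rho$. The endpoints have not moved, and now $\gamma$ lies in $N'\cap\{\rho>t\}$. Hence $\Psi_\tau\circ\gamma$ lies in $\{\rho>t+\delta\}$. It is admissible by \eqref{eq:ends} and Lemma~\ref{le:crossing}(ii).
\end{proof}

\appendix
\section{Crossing numbers}\label{se:appendix}

The following is a version of the standard intersection number of a path with a two-sided hypersurface, for boundaries with no regularity. We use the theorem of \v{S}ura-Bura: a compact component of a locally compact Hausdorff space is contained in a compact open subset (see \cite[Appendix to Chapter 13]{Rem}).

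\begin{lemma}\label{le:crossing}
Let $E$ be a closed connected subset of a manifold $M$, and let $\Gamma$ be a compact component of $\p E$. Then there are a compact set $K$ with $\Gamma\subset K\subset\p E$, a neighborhood $U$ of $\Gamma$ in $M$, and an integer $c(\gamma)$ for each path $\gamma$ in $M$, such that:
\begin{enumerate}[\upshape (i)]
\item $c$ is additive under subdivision of paths, and vanishes on paths which miss $K$;
\item $c$ is invariant under homotopies during which the endpoints stay outside $K$;
\item any point of $E$ can be joined to any point of $U\setminus E$ by a path with $c=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $K\supset\Gamma$ be compact and relatively open in $\p E$. Since $\p E\setminus K$ is closed, there is an open set $V\supset K$ with $\overline V\cap\p E=K$. Put $D=V\setminus E$ and $L=\p V\setminus E$. As $\p V$ misses $\p E$, the set $L$ is closed, and $\p D\subset K\cup L$. Choose a continuous function $\psi$ on $M$ which equals $1$ on $K$ and $0$ on $L$. With $1_D$ the indicator function of $D$, set
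\[
 u=\psi\,1_D, \qquad w=(\psi-1)\,1_D .
\]
Then $u$ is continuous on $M\setminus K$, $w$ is continuous on $M\setminus L$, and $u-w=1_D$. So $u$ and $w$ induce the same continuous map $f:M\to\mathbb{R}/\mathbb{Z}$. For a path $\gamma$, let $\theta$ be a continuous real-valued lift of $f\circ\gamma$. Define $c(\gamma)$ to be the final value minus the initial value of the integer-valued function $u\circ\gamma-\theta$.

Additivity is clear, and if $\gamma$ misses $K$ we may take $\theta=u\circ\gamma$. This proves (i). During a homotopy as in (ii), the lifts can be chosen continuously, so the integer $c$ varies continuously and is constant. Finally, let $O$ be the component of $M\setminus L$ containing $E$, and let $U=O\cap V$. A point of $E$ can be joined to a point of $U\setminus E\subset D$ by a path $\gamma$ in $O$. Taking $\theta=w\circ\gamma$ shows that $c(\gamma)$ is the increment of $1_D$ along $\gamma$, which is $1$.
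\end{proof}

\begin{thebibliography}{99}

\bibitem{AR} A. Ambrosetti and P. H. Rabinowitz, \emph{Dual variational methods in critical point theory and applications}, J. Funct. Anal. \textbf{14} (1973), 349--381.

\bibitem{CY} S.-Y. Cheng and S.-T. Yau, \emph{Hypersurfaces with constant scalar curvature}, Math. Ann. \textbf{225} (1977), 195--204.

\bibitem{CL} S.-S. Chern and R. K. Lashof, \emph{On the total curvature of immersed manifolds. II}, Michigan Math. J. \textbf{5} (1958), 5--12.

\bibitem{DL} M. do Carmo and E. Lima, \emph{Isometric immersions with semi-definite second quadratic forms}, Arch. Math. (Basel) \textbf{20} (1969), 173--175.

\bibitem{G} M. Ghomi, \emph{Convexity of hypersurfaces in Riemannian manifolds}, preprint (2026), arXiv:2612.11645.

\bibitem{H} J. Hadamard, \emph{Sur certaines propri\'et\'es des trajectoires en dynamique}, J. Math. Pures Appl. (5) \textbf{3} (1897), 331--387.

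\bibitem{Hs} C.-C. Hsiung, \emph{Some integral formulas for closed hypersurfaces}, Math. Scand. \textbf{2} (1954), 286--294.

\bibitem{HW} L.-H. Huang and D. Wu, \emph{Hypersurfaces with nonnegative scalar curvature}, J. Differential Geom. \textbf{95} (2013), 249--278; arXiv:1102.5749.

\bibitem{Re} R. C. Reilly, \emph{Variational properties of functions of the mean curvatures for hypersurfaces in space forms}, J. Differential Geom. \textbf{8} (1973), 465--477.

\bibitem{Rem} R. Remmert, \emph{Classical Topics in Complex Function Theory}, Graduate Texts in Mathematics \textbf{172}, Springer, New York, 1998.

\bibitem{S} R. Sacksteder, \emph{On hypersurfaces with no negative sectional curvatures}, Amer. J. Math. \textbf{82} (1960), 609--630.

\end{thebibliography}

\end{document}
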